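# On the Hagedorn Behaviour of General Plane Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hagedorn behaviour of free type II strings in plane waves with arbitrary time-dependent profile, dilaton, NS flux and RR flux. For the ensemble defined at fixed world-sheet time, we prove that the Hagedorn temperature is that of flat space whenever the fields decay at large $u$, with or without scale invariance. We compute the singularity of the partition function and find that $u^{-2}$ is the slowest power-law decay for which this temperature is limiting. For the ensemble defined on a null hypersurface $u=u_0$, we derive an exact equation for the Hagedorn temperature of every stable wave. It involves a minimisation, due to level matching, which cannot in general be omitted. It follows that a stable scale-invariant wave with constant or linear dilaton has the flat temperature for all $u_0$ if and only if its RR flux vanishes.

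## 1 Introduction

Plane waves are among the few time-dependent and singular backgrounds in which the free string can be quantised exactly. The scale-invariant waves, with profile $\sim u^{-2}$, are of particular interest. They are the Penrose limits of power-law singularities [2], and their mode equations are solvable [3].

Blau, Borunda and O'Loughlin [1] studied string ensembles in these waves, built from the light-cone Hamiltonian at a fixed world-sheet time. For a diagonal dilatonic wave with real frequencies, they found that the partition function diverges at the flat Hagedorn temperature. They argued from the high-mode behaviour that fluxes do not change this, and attributed the result to scale invariance.

For time-independent waves the situation is different. The temperature is shifted in the maximally supersymmetric (BFHP) wave [4]. It is also known for the mixed-flux limit of $AdS_3\times S^3$ [5], and for anisotropic five-form waves, where the zero-point energy matters [6]. More recently, Canneti [7] computed power-law prefactors of the density of states for decoupled massive modes. Harmark [8] conjectured how the thermal scalar couples to curvature in the presence of NS flux, and tested this on one family of mixed-flux waves. Nedel [9] found, in a particular linear-dilaton wave, a time-dependent Hagedorn temperature which diverges at the singularity. All these calculations concern backgrounds whose modes decouple and have a left-right symmetric spectrum.

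Here we treat the general plane wave, whose profile and fluxes are matrices that need not commute, and we impose level matching with controlled errors. There are three main results.

1. In the ensemble of [1], the temperature is flat for *every* wave that decays at large $u$. The critical behaviour is not flat, and we obtain its exponent and, for scale-invariant waves, its amplitude.
2. On a null hypersurface, the Hagedorn temperature of every stable wave is the point where a minimised world-sheet pressure equals the string tension. The customary step of setting the modular parameter $\tau_1$ to zero can give the wrong answer.
3. On null hypersurfaces, scale invariance does not protect the flat temperature. For constant or linear dilaton we determine exactly when it survives, and what happens near the singularity.

Throughout, the strings are free and the invariant is an instantaneous Hamiltonian, as in [1]. The physical input is the standard light-cone Hamiltonian.

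Section 2 defines the ensembles and section 3 describes the spectrum. The two partition functions are computed in sections 4 and 5, and section 6 returns to scale-invariant waves. The estimates are proved in the appendices.

## 2 Invariants and Ensembles for Time-Dependent Waves

Consider the background
$$ds^2=2\,du\,dv-K_{ij}(u)x^ix^j\,du^2+d\vec x^{\,2},\qquad H_{uij}=2B_{ij}(u),\qquad \phi=\phi(u),$$
with RR field strengths of the form $du\wedge(u\text{-dependent transverse form})$. Together with a factor $e^\phi$, the latter make up an arbitrary real $8\times8$ bispinor $F(u)$. We normalise it so that the BFHP wave with $K=\mu^2$ has $F^TF=\mu^2$. The only field equation is
$$\operatorname{tr}W=\operatorname{tr}F^TF-2\phi'',\qquad W\equiv K-B^TB.\tag{2.1}$$
The wave is scale invariant if $K=K_1/u^2$, $B=B_1/u$ and $F=F_1/u$.

We use $u$ as light-cone time, so that a string with momentum $p=p_v$ has coordinate length $L=2\pi\alpha'p$. The Heisenberg operator $I=H_{lc}(U)$ at a fixed time $U$ is an invariant, so its exponential solves the Liouville–von Neumann equation [1,10]. Since $p$ is conserved, $U$ may depend on $p$. There are two natural choices:

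- **fixed world-sheet time**, $U=2\alpha'p\,t_0=t_0L/\pi$, which is the choice of [1];
- **a fixed null hypersurface**, $U=u_0$.

With $b=\beta/\sqrt2$ and $P$ the world-sheet momentum, the single-string partition function is
$$Z(\beta)=\int_{p_0}^\infty dp\;e^{-bp}\,z_L(b),\qquad z_L(b)=\operatorname{tr}_{P=0}\,e^{-bI}.\tag{2.2}$$
Only large $p$ matters, so we fix a large $p_0$. The critical value $\beta_c=\sqrt2\,b_c$ separates convergence from divergence. In flat space it is $\beta_H=\sqrt2\,b_H$, with $b_H=2\pi\sqrt{\alpha'}$. We call the temperature *limiting* if the energy $-Z'(\beta)$ diverges as $\beta\downarrow\beta_c$.

Below, $\sim$ means that a ratio tends to 1, and $\asymp$ that it is bounded above and below by positive constants. All estimates are uniform for $b$ in compact subsets of $(0,\infty)$.

## 3 The Light-Cone Hamiltonian and its Spectrum

In light-cone gauge the Green–Schwarz action in a plane wave is quadratic [3,11]. Take the two-form potential proportional to $du\wedge B_{ij}x^idx^j$. In terms of Fourier modes with $k\in(2\pi/L)\mathbb Z$,
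$$H_{lc}=\tfrac12\sum_k\Big(|\Pi_k|^2+X_k^\dagger Q(k)X_k+\theta_k^\dagger D(k)\theta_k\Big),$$
$$Q(k)=k^2+2ikB+K=(k+iB)^2+W,\qquad D(k)=\begin{pmatrix}k+iC_+&iF\\-iF^T&-k+iC_-\end{pmatrix}.$$
Here $C_\pm=\pm\frac14B_{ij}\gamma^{ij}$ act on the two $SO(8)$ spinors. They are real and antisymmetric, with $\operatorname{tr}C_\pm^TC_\pm=\operatorname{tr}B^TB$.

Let $\omega_j(k)^2$, $j=1,\dots,8$, be the eigenvalues of $Q(k)$, and let $\epsilon_j(k)$ be the eight largest eigenvalues of $D(k)$. Since $Q(-k)=Q(k)^*$, the bosonic spectrum is even in $k$. Since $D(-k)=-D(k)^*$, the eight smallest eigenvalues of $D(k)$ are $-\epsilon_j(-k)$. The $\epsilon_j$ need be neither even nor positive. Exchanging particles and holes for the lower eight levels gives
$$I=\sum_{k,j}\big(\omega_jN_{kj}+\epsilon_j\tilde N_{kj}\big)+\sum_ke(k),\qquad P=\sum_{k,j}k\,(N_{kj}+\tilde N_{kj}),\tag{3.1}$$
with $N_{kj}\in\{0,1,2,\dots\}$, $\tilde N_{kj}\in\{0,1\}$ and
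$$e(k)=\frac12\sum_j(\omega_j-\epsilon_j)+\frac{\phi''}{2\sqrt{k^2+\Lambda^2}}.$$
The last term is the dilaton counterterm [3], at a fixed scale $\Lambda$. When $\phi''=0$ nothing is subtracted, as advocated in [6].

Let $m=\max(\|K\|^{1/2},\|B\|,\|F\|)$. Weyl's inequality gives
$$\omega_j=|k|+O(m),\qquad \epsilon_j=|k|+O(m).\tag{3.2}$$
For $|k|>Rm$, with $R$ a large constant, second-order perturbation theory gives
$$\sum_j\omega_j=8|k|+\frac{\operatorname{tr}W}{2|k|}+O\Big(\frac{m^3}{k^2}\Big),\qquad 
\sum_j\epsilon_j=8|k|+\frac{\operatorname{tr}F^TF}{2|k|}+O\Big(\frac{m^3}{k^2}\Big).\tag{3.3}$$
By (2.1), the zero-point sum in (3.1) therefore converges.

We call the wave *stable* if $Q(k)\ge0$ for all real $k$, and *strictly stable* if $Q(k)>0$. Two conventions cover the degenerate cases.

- If $Q(k)$ has negative eigenvalues, as for vacuum waves, $H_{lc}$ is unbounded below. We then replace $Q$ by $|Q|$. This changes finitely many modes and still defines an invariant. It is used only in section 4.
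- A vanishing frequency causes a volume divergence. We regulate it by $\omega_j\to\omega_j+a/L$ in the first term of (3.1). The value of $\beta_c$ will not depend on $a>0$. Statements about prefactors and exponents refer to non-degenerate waves and $a=0$.

## 4 The Partition Function at Fixed World-Sheet Time

The polynomial $\det Q(k)$ is even and monic. Write
$$\det Q(k)=\prod_{j=1}^8(k^2-z_j^2),\qquad \Delta=\prod_{j=1}^8\big|2\sin(Lz_j/2)\big|,\qquad \eta=m+m^2L(1+|\log m|).$$
All fields are evaluated at $u=U$.

**Result 1.** *Suppose that $m\to0$ as $L\to\infty$. Then $L^{-1}\log z_L\to2\pi/b$, so that $\beta_c=\beta_H$. If no frequency vanishes, then*
$$\operatorname{tr}e^{-bI}=\Delta^{-1}\exp\big(2\pi L/b+O(\eta)+o(1)\big).\tag{4.1}$$
*If moreover $\eta\to0$, and $\omega_j(k)\ge\delta|k|$ at the allowed momenta for some fixed $\delta>0$, then*
$$z_L(b)\sim\frac{1}{\sqrt2\,\Delta}\Big(\frac bL\Big)^{3/2}e^{2\pi L/b}.\tag{4.2}$$

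We begin with (4.1). A bosonic mode contributes $e^{r(\omega)}/b\omega$, where $r(s)=\log[bs/(1-e^{-bs})]$. Replace $\omega_j$ by $|k|$ inside $r$, replace $\epsilon_j$ by $|k|$, and drop $e(k)$. By (A.2), this changes the logarithm of the trace by $O(\eta)$. What remains is the flat trace without bosonic zero modes,
$$2^8\prod_{n\ge1}\Big(\frac{1+e^{-2\pi nb/L}}{1-e^{-2\pi nb/L}}\Big)^{16}\sim\Big(\frac bL\Big)^8e^{2\pi L/b},$$
multiplied by
$$b^{-8}\Big|\det K\prod_{k\neq0}k^{-16}\det Q(k)\Big|^{-1/2}=\Big(\frac Lb\Big)^8\Delta^{-1}.$$
The last step is Euler's product for the sine. This proves (4.1).

For (4.2), note that $z_L/\operatorname{tr}e^{-bI}$ is the probability that the integer $\mathcal N=LP/2\pi$ vanishes in the unconstrained ensemble. By dominated convergence, its variance satisfies
$$\frac{\sigma^2}{L^3}\to\frac{8}{4\pi^2}\int\frac{dk}{2\pi}\Big(\frac{k^2}{4\sinh^2(bk/2)}+\frac{k^2}{4\cosh^2(bk/2)}\Big)=\frac1{\pi b^3}.$$
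The bosons do not contribute to its mean. Expanding the Fermi factors about $|k|$ and using (3.2) and (3.3) gives $\langle\mathcal N\rangle=O(m^2L^2)=o(\sigma)$. The local limit theorem (A.3) now yields (4.2).

It remains to prove the first claim, assuming only $m\to0$.

For an upper bound, drop level matching and use (A.1) to replace the mode sum by an integral, at a cost $O(\log L)$. Repeat the calculation above with integrals in place of sums, using
$$\int\frac{dk}{2\pi}\log\Big|1-\frac{z^2}{k^2}\Big|=|\operatorname{Im}z|.\tag{4.3}$$
This gives $L^{-1}\log z_L\le2\pi/b-\frac12\sum_j|\operatorname{Im}z_j|+o(1)$.

For a lower bound, fix $\delta>0$. At large $L$ all mode energies are below $|k|+\delta$, and raising them to this value lowers $z_L$. The new spectrum is even in $k$, so by (A.3) level matching costs only a factor $\asymp L^{-3/2}$. The zero-point energy is $O(\eta)=o(L)$. Letting $L\to\infty$ and then $\delta\to0$ gives $\liminf L^{-1}\log z_L\ge2\pi/b$.

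The integrand of (2.2) is therefore $\exp[-p(b^2-b_H^2)/b+o(p)]$, which completes the proof.

The same argument applies to the normal-ordered bosonic string. There are then 24 factors in $\Delta$, and in (4.2) one replaces $2\pi L/b$ by $4\pi L/b$ and $\sqrt2$ by $2$.

### The nature of the singularity

The function $\log z_L$ is convex in $b$, so its derivative also converges: $\langle I\rangle/L\to2\pi/b^2$. Hence $\langle I\rangle\sim p$ at $b=b_H$. Where (4.2) holds, the divergent part of the energy as $\beta\downarrow\beta_H$ is that of
$$\alpha'^{-3/4}\int_{p_0}^\infty\frac{dp}{\Delta\sqrt p}\;e^{-\sqrt2\,p(\beta-\beta_H)}.\tag{4.4}$$

Consider the waves $K=K_1u^{-2\gamma}$, $B=B_1u^{-\gamma}$, $F=F_1u^{-\gamma}$ with $\gamma>0$. Then $z_j=\zeta_jU^{-\gamma}$, where $\pm\zeta_j$ are the roots of $\det Q$ at $u=1$. There are three cases.

**Scale-invariant waves, $\gamma=1$.** Here $\Delta$ is independent of $p$. If it is non-zero, all hypotheses of Result 1 hold, and
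$$-Z'(\beta)\sim\Big(\frac{\pi^2}{2\alpha'^3}\Big)^{1/4}\;\frac{(\beta-\beta_H)^{-1/2}}{\prod_j|2\sin(\pi\zeta_j/2t_0)|}.\tag{4.5}$$
For the waves of [1], with $K_1=\operatorname{diag}(\kappa_j^2)$ and $B=0$, the denominator is $\prod_j2\sinh(\pi\kappa_j/2t_0)$. The temperature is limiting, whereas in ten-dimensional flat space the energy density is finite at $\beta_H$. For decoupled modes, prefactors of this type were obtained by saddle-point methods in [7].

**Faster decay, $\gamma>1$.** If $\det K_1\neq0$, then $\Delta$ is asymptotically proportional to $p^{-8(\gamma-1)}$. By (4.4),
$$-Z'(\beta)\asymp(\beta-\beta_H)^{-1/2-8(\gamma-1)}.$$

**Slower decay, $\gamma<1$.** For a strictly stable wave no $\zeta_j$ is real. Hence $\log\Delta\asymp L^{1-\gamma}$, while $\eta=o(L^{1-\gamma})$. By (4.1), the integrand of (2.2) is at most $\exp(-cp^{1-\gamma})$ for $\beta\ge\beta_H$. The energy stays finite.

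Thus the scale-invariant waves are the borderline case between a limiting and a non-limiting temperature.

## 5 The Partition Function on a Null Hypersurface

Now let $U=u_0$, so that $K$, $B$ and $F$ do not depend on $L$. Introduce a chemical potential $\lambda\in[-1,1]$ for the world-sheet momentum, and define the pressure
$$\mathcal P(b,\lambda)=\int\frac{dk}{2\pi}\Big[\frac1b\sum_j\log\frac{1+e^{-b(\epsilon_j-\lambda k)}}{1-e^{-b(\omega_j-\lambda k)}}-e(k)\Big],\qquad \mathcal P(b)=\min_\lambda\mathcal P(b,\lambda).\tag{5.1}$$
We set $\mathcal P(b,\lambda)=+\infty$ if $\omega_j(k)<\lambda k$ for some $j$ and $k$.

This function is convex in $\lambda$, and lower semicontinuous by Fatou's lemma. It is finite at $\lambda=0$, because the zeros of $\det Q$ give only logarithmic singularities. It is infinite at $\lambda=\pm1$, by (3.2).

**Result 2.** *For every wave that is stable at $u_0$, $L^{-1}\log z_L\to b\,\mathcal P(b)$. The function $\mathcal P(b)$ is continuous and strictly decreasing, with $\mathcal P(0^+)=\infty$. If $\mathcal P(\infty)<1/2\pi\alpha'$, then $b_c$ is the unique solution of*
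$$\min_\lambda\mathcal P(b_c,\lambda)=\frac1{2\pi\alpha'}.\tag{5.2}$$
*Otherwise $Z$ diverges at every temperature. For a strictly stable wave with finite $\beta_c$, one has $-Z'(\beta)\asymp(\beta-\beta_c)^{-1/2}$.*

Put $Z_L(\lambda)=\operatorname{tr}e^{-b(I-\lambda P)}$. Whenever this is finite,
$$z_L=Z_L(\lambda)\,\mathrm{Prob}_\lambda(\mathcal N=0),\tag{5.3}$$
where the probability refers to the ensemble with chemical potential $\lambda$.

**Gapped spectrum.** Suppose first that the bosonic frequencies are bounded below by a positive constant. This holds for a strictly stable wave. It also holds for any stable wave after the shift $\omega_j\to\omega_j+\delta$, with $e(k)$ unchanged.

Then $\lambda_c=\inf\omega_j(k)/|k|$ lies in $(0,1]$, and $\mathcal P(b,\lambda)$ is smooth and strictly convex for $|\lambda|<\lambda_c$. We claim that its minimum lies inside this interval.

If $\lambda_c=1$, this follows from $\mathcal P(b,\pm1)=\infty$. If $\lambda_c<1$, the infimum is attained at some $k_0>0$. The eigenvalues of $Q(k)$ have analytic branches by Rellich's theorem, and they are non-negative, so the $\omega_j$ are locally Lipschitz. Near $k_0$, one branch therefore satisfies
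$$\omega_j-\lambda k\le C\big(|k-k_0|+\lambda_c-\lambda\big).$$
Its contribution $\int\frac{dk}{2\pi}\,k/(e^{b(\omega_j-\lambda k)}-1)$ to $\partial_\lambda\mathcal P$ diverges as $\lambda\uparrow\lambda_c$. The negative contributions, which come from $k<0$, stay bounded. The same argument works at $-\lambda_c$, which proves the claim.

By (A.1), $\log Z_L(\lambda)=Lb\,\mathcal P(b,\lambda)+O(1)$ on compact subintervals. The convex function $\log Z_L$ thus has a minimiser $\lambda_L$, which converges to that of $\mathcal P$. At $\lambda_L$ the mean of $\mathcal N$ is exactly zero, and (A.3) applies. Then (5.3) gives
$$z_L(b)\asymp L^{-3/2}e^{Lb\mathcal P(b)}.\tag{5.4}$$

**General stable wave.** Take a minimiser $\lambda$ of (5.1). By (5.3) and (A.1),
$$\log z_L\le\log Z_L(\lambda)\le Lb\,\mathcal P(b)+O(\log L).$$
Conversely, for $L>a/\delta$, replacing the regulator $a/L$ by $\delta$ lowers $z_L$. By (5.4),
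$$\liminf L^{-1}\log z_L\ge b\min_\lambda\mathcal P_\delta(b,\lambda),$$
where $\mathcal P_\delta$ is the pressure of the shifted spectrum. As $\delta\downarrow0$, the lower semicontinuous functions $\mathcal P_\delta$ increase to $\mathcal P$ on the compact interval $[-1,1]$. Their minima therefore converge to $\mathcal P(b)$, and the two bounds agree.

**Dependence on $b$.** The function $b\mathcal P(b)$ is a limit of convex functions, so it is continuous. At fixed $\lambda$, each thermal term in (5.1) decreases with $b$, the bosonic ones strictly. Hence $\mathcal P(b)$ is strictly decreasing. The bound $\omega_j-\lambda k\le2|k|+C$ shows that it diverges as $b\to0$.

The integrand of (2.2) is $\exp\{Lb[\mathcal P(b)-1/2\pi\alpha']+o(L)\}$, which gives (5.2).

In the strictly stable case, $\mathcal P(b)$ is smooth with $\mathcal P'<0$. At $b_c$ we have $(p+\langle I\rangle)/L\to-b_c\mathcal P'(b_c)>0$. Integrating (5.4) then gives the exponent $-1/2$. This completes the proof.

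### The minimum need not be at $\lambda=0$

If the spectrum is even in $k$, the minimum is at $\lambda=0$. Then (5.2) reduces to the equations of [4,5,6] for the waves considered there. A non-zero $\lambda$ corresponds to an imaginary $\tau_1$, as is familiar for the heterotic string. We now show that this also occurs for type II strings.

In type IIB, take $B_{12}=B_{34}=1$, with the other independent components zero. The matrices $iC_\pm$ have eigenvalues $+1$ and $-1$, each twice, and a common four-dimensional kernel. Let $F$ be $f\ne0$ times an isometry from this kernel onto its orthogonal complement, and zero on the complement. With $W=f^2/2$, the wave solves (2.1) at constant dilaton and is strictly stable. It extends to a scale-invariant wave.

The eigenvalues of $D(k)$ are
$$\tfrac c2\pm\sqrt{(k+\tfrac c2)^2+f^2}\qquad\text{and}\qquad \tfrac c2\pm|k-\tfrac c2|,\qquad c=1,1,-1,-1.$$
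Each pair $\frac c2\pm E$ contributes $c\,g(E)$ to $\operatorname{tr}\tanh(bD/2)$, where
$$g(E)=\frac{2\sinh(b/2)}{\cosh bE+\cosh(b/2)}$$
is strictly decreasing for $E\geq0$. Shifting the integration variable in each term gives
$$\partial_\lambda\mathcal P(b,0)=-\frac1{8\pi}\int dk\;k\operatorname{tr}\tanh\frac{bD}2=-\frac1{4\pi}\int dk\,\Big[g(|k|)-g\big(\sqrt{k^2+f^2}\big)\Big]<0.$$
Hence $\mathcal P(b)<\mathcal P(b,0)$ for every $b$. Whenever the true Hagedorn temperature is positive, it is strictly higher than the one obtained at $\tau_1=0$.

## 6 Implications of Scale Invariance

At fixed world-sheet time, the long strings responsible for the Hagedorn divergence are evaluated at $u\propto p\to\infty$. That ensemble therefore probes the asymptotic region and not the singularity. On null hypersurfaces the conclusion is different.

Consider a stable scale-invariant wave, and put
$$y=\sum_j|\operatorname{Im}\zeta_j|,\qquad w=\operatorname{tr}W_1=u^2\big(R_{uu}-\tfrac14H_{uij}H_{uij}\big).$$

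**Result 3.** *If $\phi''=0$, then at large $u_0$*
$$\frac{\beta_c}{\beta_H}=1-\frac y4\,\frac{\sqrt{\alpha'}}{u_0}+\Big(\frac{y^2}{32}+\frac{w\log2}{2}\Big)\frac{\alpha'}{u_0^2}+O(u_0^{-3}).\tag{6.1}$$
*In this case $\beta_c=\beta_H$ for all $u_0$ if and only if $F=0$. For $\phi''\ne0$, the first two terms of (6.1) hold with an error $O(u_0^{-2})$.*

The expansion is derived in Appendix B. If $\phi''=0$ and $F\ne0$, then $w>0$ by (2.1). At least one of the two corrections is then non-zero, so $\beta_c\neq\beta_H$ for all large $u_0$.

Conversely, let $F=0$, so that $\operatorname{tr}W=0$. Choose an orthonormal basis $v_j$ with $iBv_j=-k_jv_j$. Stability gives
$$v_j^\dagger Wv_j=v_j^\dagger Q(k_j)v_j\ge0.$$
These numbers add up to zero, so each vanishes. Since $Q(k_j)\ge0$, it follows that $Wv_j=Q(k_j)v_j=0$. Thus $W=0$, and at each $u$ the fields are those of a parallelisable wave [12].

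All dispersion relations are now flat ones shifted in $k$. If $B\neq0$, the zeros $\omega_j(\pm k_j)=0$ force $\lambda=0$, and if $B=0$ the minimum is there by symmetry. The shifts do not change the thermal integrals. Since $\int dk\,(|k+s|-|k|)=s^2$ with a symmetric cutoff, the ground-state energy density is proportional to
$$\tfrac12\operatorname{tr}B^TB-\tfrac14\operatorname{tr}C_+^TC_+-\tfrac14\operatorname{tr}C_-^TC_-=0.$$
Hence $\mathcal P(b)=2\pi/b^2$ and $\beta_c=\beta_H$. This proves Result 3, and extends the pure NS example of [5].

For the dilatonic waves of [1], $y=\sum_j\kappa_j>0$, so the temperature is raised at first order. The $\log2$ term in (6.1) agrees with the coupling to $R_{\mu\nu}-\frac14H^2_{\mu\nu}$ conjectured in [8]. It is derived here for arbitrary non-commuting profile and fluxes.

Weak curvature can also lower the temperature. Take $B_{12}=1$ and $K=\operatorname{diag}(0,4,0,\dots,0)$ at $u=1$, with any $F$ satisfying $\operatorname{tr}F^TF=2$. This wave is stable and has $\det Q=k^{16}$, so $y=0$ and $w=2$.

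### Approaching the singularity

Let $\phi''=0$, and let $\mathcal P_1$ be the minimised pressure at $u_0=1$. Scale invariance turns (5.2) into
$$\mathcal P_1(b_c/u_0)=\frac{u_0^2}{2\pi\alpha'}.$$
The function $\mathcal P_1$ decreases from $\infty$ to a finite limit $-e_0$. There are thus three possibilities for $T_c=1/\beta_c$.

- If $e_0>0$, then $T_c\sim1/(\sqrt2\,s_0u_0)$ as $u_0\to0$, where $s_0$ is the zero of $\mathcal P_1$.
- If $e_0=0$, the ensemble exists for all $u_0>0$, and $u_0T_c\to0$ as $u_0\to0$.
- If $e_0<0$, then $T_c$ falls to zero at $u_0=\sqrt{2\pi\alpha'|e_0|}$. Closer to the singularity, $Z$ diverges at every temperature.

For $B=0$, $e_0$ is the zero-point energy density (cf. [6]),
$$e_0=\frac1{8\pi}\operatorname{tr}\big(F_1^TF_1\log F_1^TF_1-K_1\log K_1\big).$$
All three cases occur. By convexity of $s\log s$, $e_0>0$ if $K_1$ is a multiple of the identity and $F_1^TF_1$ is not, and $e_0<0$ in the opposite situation.

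The five-form wave of [1] has $K_1=F_1^TF_1=\kappa^2$. Here $e_0=0$ and $\log\mathcal P_1(s)\sim-\kappa s$ at large $s$, so
$$T_c\sim\frac{\kappa}{\sqrt2\,u_0\log(\alpha'/u_0^2)}\qquad(u_0\to0).$$
This is the BFHP temperature with $\mu=\kappa/u_0$. Its divergence at the singularity is similar to that found in [9].

## Appendix A: Mode Sums and Level Matching

**Sums and integrals.** Let $x(k)$ be one of the functions $\omega_j-\lambda k$, $\epsilon_j-\lambda k$ or $e(k)$, possibly shifted by a constant. These are continuous semi-algebraic functions whose complexity does not depend on the parameters. Each is therefore monotone on a uniformly bounded number of intervals.

A Riemann sum differs from its integral by at most the step size times the total variation. So for monotone $G$, with $G(x(k))$ integrable,
$$\Big|\sum_kG(x(k))-\frac L{2\pi}\int dk\,G(x(k))\Big|\le C\sup_k|G(x(k))|.\tag{A.1}$$
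For the logarithms in (5.1), the right side is $O(1)$ if $\omega_j-\lambda k$ is bounded below by a positive constant. It is $O(\log L)$ if the lower bound is $a/L$.

**Small fields.** Let $m\le1$, and let $G$ be $r(s)$ or $\log(1+e^{-bs})$. On the relevant range, $G'=O((1+|s|)^{-1})$ and $G''=O((1+|s|)^{-2})$. Let $h(k)$ be $e(k)$, or $\sum_j[G(x_j)-G(|k|)]$ with $x_j=\omega_j$ or $\epsilon_j$. Taylor's theorem, (2.1), (3.2) and (3.3) give
$$h=O(m)\quad(|k|\le Rm),\qquad h=O\Big(\frac{m^2}{|k|(1+|k|)}\Big)\quad(|k|>Rm).$$
The first range contains $O(1+mL)$ modes. Therefore
$$\sum_k|h(k)|=O(\eta),\qquad \int dk\,|h(k)|=O\big(m^2(1+|\log m|)\big).\tag{A.2}$$

**Level matching.** We use Khintchine's probabilistic method; see [13] for its application to partitions.

Let the occupation numbers be independent, with weights $e^{-xN}$. For $k\ne0$, assume that $\delta|k|\le x\le C(1+|k|)$ for the bosons and $x\ge\delta|k|-C$ for the fermions. We claim that the variance of $\mathcal N$ satisfies $\sigma^2\asymp L^3$, and that
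$$\mathrm{Prob}(\mathcal N=0)\sim\frac1{\sqrt{2\pi}\,\sigma}\qquad\text{if }\langle\mathcal N\rangle=o(\sigma).\tag{A.3}$$

For $s=2,3$, the $s$-th absolute central moment of an occupation number is $O(|k|^{-s}e^{-\delta|k|/2})$. Multiplying by $|n|^s$, where $n=Lk/2\pi$, and summing gives $O(L^{s+1})$. The bosons with $1\le n\le M=\lfloor L/2\pi\rfloor$ have bounded $x$, and alone give $\sigma^2\ge cL^3$. Lyapunov's ratio is thus $O(L^{-1/2})$, and $\langle e^{it\mathcal N/\sigma}\rangle\to e^{-t^2/2}$.

For each of these bosons,
$$|\langle e^{i\vartheta nN}\rangle|^{-2}=1+\frac{\sin^2(n\vartheta/2)}{\sinh^2(x/2)}.$$
Hence
$$|\langle e^{i\vartheta\mathcal N}\rangle|\le\exp\Big(-c\sum_{n=1}^M\sin^2\frac{n\vartheta}2\Big).$$
For $|\vartheta|\le\pi/M$, the sum is at least $cM^3\vartheta^2$. For $\pi/M\le|\vartheta|\le\pi$, it is at least $M/4$, because $\sum_{n=1}^M\cos n\vartheta\le\pi/2|\vartheta|$.

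Now write $\mathrm{Prob}(\mathcal N=0)=\int_{-\pi}^\pi\frac{d\vartheta}{2\pi}\langle e^{i\vartheta\mathcal N}\rangle$. The second range is exponentially small. Dominated convergence on the first range, with $\vartheta=t/\sigma$, gives (A.3).

## Appendix B: The Weak-Field Expansion

Let $\mu=1/u_0$ be small. We first show that the minimisation over $\lambda$ does not matter at the order needed.

The bosonic part of (5.1) is even and convex in $\lambda$, so it is smallest at $\lambda=0$. The fermionic part has second derivative at least $c>0$. Its first derivative at $\lambda=0$ is $O(\mu^2)$, by (3.2) and (3.3). Therefore
$$\mathcal P(b)=\mathcal P(b,0)+O(\mu^4).$$

Symmetrising (5.1) in $k$ gives
$$b\mathcal P(b,0)=\int\frac{dk}{2\pi}\Big[\tfrac12\operatorname{tr}\log2\cosh\frac{bD}2-\operatorname{tr}\log2\sinh\frac{b\sqrt Q}2-\frac{b\phi''}{2\sqrt{k^2+\Lambda^2}}\Big].$$
Its flat value is $2\pi/b$. Put $\nu_s=2\pi s/b$ and $\rho_s^2=\nu_s^2+k^2$. By the product formulae for $\sinh$ and $\cosh$, the two traces differ from their flat values by
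$$\frac14\sum_{s\in\mathbb Z+\frac12}\log\det\frac{\nu_s^2+D^2}{\rho_s^2}\;-\;\frac12\sum_{s\in\mathbb Z}\log\det\frac{\nu_s^2+Q}{\rho_s^2}.$$
By (4.3), the term $s=0$ integrates to $-\mu y/2$.

For $s\neq0$, set $w_F=\operatorname{tr}F_1^TF_1$ and $w_B=\operatorname{tr}B_1^TB_1$. Expanding the logarithms,
$$\log\det\frac{\nu^2+Q}{\rho^2}=\mu^2\Big(\frac w{\rho^2}+w_B\,\partial_k\frac k{\rho^2}\Big)+O\Big(\frac{\mu^3}{\rho^3}\Big),$$
$$\log\det\frac{\nu^2+D^2}{\rho^2}=2\mu^2\Big(\frac{w_F}{\rho^2}+w_B\,\partial_k\frac k{\rho^2}\Big)+O\Big(\frac{\mu^3}{\rho^3}\Big).$$
The remainders sum and integrate to $O(\mu^3)$.

Let $S_B$ and $S_F$ be the sums of $\rho_s^{-2}$ over non-zero integers and over half-integers:
$$S_B=\frac b{2k}\coth\frac{bk}2-\frac1{k^2},\qquad S_F=\frac b{2k}\tanh\frac{bk}2.$$
Using (2.1), the second-order integrand is
$$\frac{\mu^2w_F}2(S_F-S_B)+\frac{\mu^2w_B}2\,\partial_k\big[k(S_F-S_B)\big]+\phi''\Big(S_B-\frac b{2\sqrt{k^2+\Lambda^2}}\Big).$$
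The middle term integrates to zero. The last term is integrable and of order $\mu^2$. For the first we use
$$\int\frac{dk}{2\pi}(S_F-S_B)=\sum_{n\ge1}\Big(\frac1{\nu_{n-1/2}}-\frac1{\nu_n}\Big)=\frac{b\log2}\pi.$$

For $\phi''=0$ we have $w_F=w$, and (5.2) becomes
$$\frac{b^2}{2\pi\alpha'}=2\pi-\frac{\mu yb}2+\frac{\log2}{2\pi}\,w\mu^2b^2+O(\mu^3).$$
Solving near $b=b_H$ gives (6.1). For $\phi''\ne0$, the terms through order $\mu$ are unchanged, and the $\mu^2$ term depends on $\Lambda$.
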